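\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\Gh}{\widehat{\G}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\title[One-Relator Groups Without Separable Cohomology]{Residually Finite One-Relator Groups Without Separable Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of a group is called \emph{separable} when the group and its profinite completion have the same cohomology with finite coefficients. A folklore question, recorded by Cohen and Wykowski, asks whether this holds for every finitely generated residually finite one-relator group. We show that it does not. For an explicit family of torsion-free residually finite one-relator groups, we decide separability at every prime $p$. On two generators, the cohomological $p$-dimension of the completion is $1$, $2$ or $\infty$ according to a divisibility condition. In particular, the profinite completion of a torsion-free residually finite one-relator group can have torsion. Separability can be made to fail at precisely any given non-empty finite set of primes, and can do so in a residually nilpotent one-relator group.
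\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group $\G$ are recorded by its profinite completion $\iota\colon\G\to\Gh$, and many arguments which recover information about $\G$ from $\Gh$ pass through cohomology. They require the maps
\[
\iota^*\colon H^i(\Gh,M)\longrightarrow H^i(\G,M)
\]
to be isomorphisms for all $i$ and all finite $\G$-modules $M$. Serre called groups with this property \emph{good} \cite[Section I.2.6]{SerreGC}. Following \cite{CW}, we say that they have \emph{separable cohomology}. If the condition holds for all modules of order a power of a prime $p$, we say that $\G$ has separable cohomology \emph{at $p$}.

One-relator groups are a natural test case, since the torsion-free ones have cohomological dimension at most two \cite{Lyndon}. Cohen and Wykowski \cite{CW} determined which generalised Baumslag--Solitar groups have separable cohomology. They found one-relator groups which do not, such as $\BS(2,4)$, whose completion has torsion. None of these examples is residually finite, and they recorded the following problem.

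\begin{question}[Folklore, {\cite[Question 1.1]{CW}}]\label{Q::Main}
Must a finitely generated residually finite one-relator group have separable cohomology?
\end{question}

The answer is positive for several large classes, which we review in Section~\ref{Sec::Sep}. In this article we show that it is negative in general. Given integers $n\geq2$ and $d\geq1$, define
\[
\G(n,d)=\langle\, x,s \mid x^d w x^{-d}=w^n \,\rangle,\qquad\text{where } w=sx^ds^{-1}x^{-dn}.
\]
We obtain the following trichotomy, in which $\cd_p$ denotes cohomological $p$-dimension.

\begin{theorem}\label{Thm::A}
Let $n\geq2$ and $d\geq1$. The one-relator group $\G=\G(n,d)$ is torsion-free and residually finite, and $\cd(\G)=2$. Each prime $p$ falls under exactly one of the following cases:
\begin{enumerate}
\item $p$ does not divide $n$, in which case $\cd_p(\Gh)=2$ and $\G$ has separable cohomology at $p$;
\item $p$ divides $n$ but not $d$, in which case $\cd_p(\Gh)=1$ and $\G$ does not have separable cohomology at $p$;
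\item $p$ divides both $n$ and $d$, in which case $\Gh$ has an element of order $p$, so $\cd_p(\Gh)=\infty$ and $\G$ does not have separable cohomology at $p$.
\end{enumerate}
\end{theorem}

Thus every group $\G(n,d)$ is a counterexample to Question~\ref{Q::Main}. The smallest instances of the last two cases are as follows.

\begin{example}\label{Ex::Small}
The group
\[
\G(2,1)=\big\langle\, x,s \;\big|\; x\,(sxs^{-1}x^{-2})\,x^{-1}=(sxs^{-1}x^{-2})^2\,\big\rangle
\]
is residually finite. It has a subgroup $\Delta$ of index $7$ with $H^2(\Delta,\mathbb{F}_2)\neq0$ and $H^2(\widehat\Delta,\mathbb{F}_2)=0$. Some central extension of $\Delta$ by $\Z/2$ is not residually finite.
\end{example}

\begin{example}\label{Ex::Torsion}
The group $\G(2,2)$ is torsion-free and residually finite, but its profinite completion retracts onto a subgroup of order $2$.
\end{example}

Torsion in the completion of a torsion-free residually finite group is a known phenomenon \cite{Lubotzky}, even in cohomological dimension two \cite{Bridson}. We know of no earlier instance with a single defining relator.

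The construction starts from an observation which underlies \cite[Section 4]{CW}: a relation $sts^{-1}=t^n$ forces $t$ to have order coprime to $n$ in every finite quotient. If $\langle t\rangle$ is an edge group inside a larger vertex group, this can hide cohomology classes from the completion. However, the same relation creates an $n$-th root $s^{-1}ts$ of $t$ in the profinite closure of $\langle t\rangle$, and this root is what spoils residual finiteness in the examples of \cite{CW}. We separate the two effects by taking the vertex group to be $\langle a,t\mid tat^{-1}=a^n\rangle$ and imposing instead
\[
sts^{-1}=at^n .
\]
The element $a$ is invisible at the primes dividing $n$, so the restriction on the order of $t$ persists. On the other hand, $at^n$ generates its own centraliser in the vertex group, so no root is created. Finally, the new relation eliminates the generator $a$, which leaves one relator.

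The element $x^d$ may be replaced by an arbitrary word. Given a finitely generated free group $F$ and a non-trivial element $y\in F$, define
\[
\G(n,y)=\langle\, F,s\mid ywy^{-1}=w^n\,\rangle,\qquad\text{where } w=sys^{-1}y^{-n}.
\]
We write $\nu_p$ for the $p$-adic valuation, and call a group \emph{residually-$\ell$} if it is residually a finite $\ell$-group.

\begin{theorem}\label{Thm::B}
Let $n\geq2$, let $F$ be a finitely generated free group, and let $y=x^d$, where $d\geq1$ and $x\in F$ is non-trivial and not a proper power. The one-relator group $\G=\G(n,y)$ is torsion-free and residually finite. Moreover, for all primes $p$ and $\ell$:
\begin{enumerate}
\item $\G$ has separable cohomology at $p$ if and only if $p\nmid n$, and when $p\mid n$ the failure already occurs in dimension $2$;
\item if $p\mid n$, then $\Gh$ has an element of order $p^{\nu_p(d)}$;
\item if $\ell\mid n-1$, then $\G$ is virtually residually-$\ell$, and it is residually-$\ell$ when $d=1$.
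\end{enumerate}
\end{theorem}

For instance, $\G(3,1)$ is residually-$2$, so Question~\ref{Q::Main} has a negative answer even among residually nilpotent groups. Corollary~\ref{Cor::Prescribed} shows that the primes in Theorems~\ref{Thm::A} and~\ref{Thm::B} can be prescribed independently. Each of our groups contains $\BS(1,n)$ and fails at only finitely many primes. We do not know whether these features are necessary.

\begin{question}
Let $\G$ be a finitely generated residually finite one-relator group. Does $\G$ have separable cohomology at all but finitely many primes? Does it have separable cohomology if it contains no subgroup $\BS(1,n)$ with $|n|\geq2$?
\end{question}

Section~\ref{Sec::Prelim} collects the background that we need. In Section~\ref{Sec::Quot} we study the finite quotients of $\G(n,y)$ and prove residual finiteness. Section~\ref{Sec::Coh} treats second cohomology and settles the primes not dividing $n$. Theorem~\ref{Thm::A} is proved in Section~\ref{Sec::Two} and Theorem~\ref{Thm::B} in Section~\ref{Sec::Gen}.

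\section{Preliminaries}\label{Sec::Prelim}

\subsection{Cohomology of Profinite Groups}

Let $G$ be a profinite group and $M$ a finite discrete $G$-module. Then $H^i(G,M)$ is the direct limit of the groups $H^i(G/U,M)$, taken over the open normal subgroups $U$ which act trivially on $M$. Finite modules over an abstract group $\G$ are the same as finite discrete modules over $\Gh$.

The dimension $\cd_p(G)$ is the least $k$ such that $H^{k+1}(G,M)=0$ for every finite $p$-primary module $M$, or $\infty$ if there is no such $k$. Cohomology with these coefficients then vanishes in all dimensions above $k$. The dimension $\cd_p$ does not increase on passing to closed subgroups, and it is infinite if $G$ has an element of order $p$. See \cite[Sections I.2 and I.3]{SerreGC}.

\subsection{Graphs of Groups}

We use the following facts from \cite{SerreTrees} about the fundamental group of a finite graph of groups. Vertex groups embed, and a reduced word represents a non-trivial element. Every finite subgroup is conjugate into a vertex group. A subgroup which meets all conjugates of vertex groups trivially is free. If the vertex groups are finite, then the fundamental group is virtually free, and hence residually finite.

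\begin{proposition}[Mayer--Vietoris sequence \cite{Chiswell}]\label{Prop::MV}
Let $G$ be the fundamental group of a finite graph of groups with vertex groups $G_v$ and edge groups $G_e$. For every $G$-module $M$ there is an exact sequence, natural in $M$,
\[
\cdots\to\bigoplus_e H^{i-1}(G_e,M)\to H^i(G,M)\to\bigoplus_v H^i(G_v,M)\to\bigoplus_e H^i(G_e,M)\to\cdots
\]
in which the maps $H^i(G,M)\to H^i(G_v,M)$ are restrictions.
\end{proposition}

The next result is needed only for part (3) of Theorem~\ref{Thm::B}.

\begin{proposition}[Higman \cite{Higman64}]\label{Prop::Higman}
Let $W$ and $L$ be finite $\ell$-groups with a common cyclic subgroup $C$. There is a homomorphism from $W*_CL$ to a finite $\ell$-group which is injective on $W$ and on $L$.
\end{proposition}

\subsection{Cohomological Separability}\label{Sec::Sep}

A finite module is the direct sum of its primary components, so a group has separable cohomology if and only if it does so at every prime. The following lemma is a form of the exercises in \cite[Section I.2.6]{SerreGC}. We include a proof because we work one prime at a time.

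\begin{lemma}\label{Lem::Serre}
Let $\G$ be a group.
\begin{enumerate}[(a)]
\item The map $\iota^*\colon H^2(\Gh,M)\to H^2(\G,M)$ is injective for every finite module $M$.
\item Suppose that $\cd(\G)\leq2$ and that $\varinjlim H^2(\Delta,\Fp)=0$, where $\Delta$ runs over the finite-index normal subgroups of $\G$ and the maps are restrictions. Then $\G$ has separable cohomology at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ run over the finite-index normal subgroups acting trivially on $M$, and put $V^j=\varinjlim H^j(\Delta,M)$. The direct limit of the Lyndon--Hochschild--Serre spectral sequences of the extensions $\Delta\to\G\to\G/\Delta$ is a spectral sequence
\[
E_2^{ij}=H^i(\Gh,V^j)\Longrightarrow H^{i+j}(\G,M)
\]
with edge map $\iota^*$. A homomorphism $\Delta\to M$ vanishes on a subgroup of finite index, so $V^1=0$. This gives (a). In (b), let $M$ be $p$-primary. As an abelian group it has a filtration with factors $\Fp$, so $V^2=0$. Also $V^j=0$ for $j\geq3$. Hence the spectral sequence is concentrated in its bottom row.
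\end{proof}

Most known positive results come from splittings whose vertex and edge groups are closed and inherit their full profinite topologies \cite{GJZ}. This applies to one-relator groups with torsion \cite{Wise,BZ} and to virtually compact special groups \cite{MZ}. According to two recent preprints, finitely generated one-relator groups without Baumslag--Solitar subgroups are hyperbolic \cite{OAI1}, and hyperbolic one-relator groups are virtually compact special \cite{OAI2}. Any counterexample to Question~\ref{Q::Main} should therefore contain a Baumslag--Solitar group.

Two further results come close to our examples. Jaikin-Zapirain, Souza and Zalesski \cite[Theorem 1.5]{JSZ} extended the residually finite case of \cite{CW}. They proved that the fundamental group of a graph of virtually free groups with virtually cyclic edge groups has separable cohomology whenever it is finitely generated and residually finite. The group $\G(n,1)$ is obtained from $\Z$ by two successive HNN extensions over $\Z$, so their theorem does not survive a second cyclic splitting. Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite[Section 5]{JKS} proved separability for finitely generated free-by-cyclic groups, deducing it at each prime $p$ from virtual residual $p$-finiteness. Theorem~\ref{Thm::B} shows that, for one-relator groups, the corresponding property at other primes is no substitute. None of these results is used below.

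\section{Finite Quotients}\label{Sec::Quot}

Throughout this section and the next, $n$, $F$ and $y=x^d$ are as in Theorem~\ref{Thm::B}, and $\G=\G(n,y)$. The groups $\G(n,d)$ are the case $F=\langle x\rangle$. Adding the generators $t=y$ and $a=w$ gives
\begin{equation}\label{Eq::Pres}
\G=\langle\, F,a,t,s\mid tat^{-1}=a^n,\ sts^{-1}=at^n,\ t=y\,\rangle.
\end{equation}
Put
\[
B=\langle\, a,t\mid tat^{-1}=a^n\,\rangle,\qquad u=at^n,\qquad \Lambda=\langle\, B,s\mid sts^{-1}=u\,\rangle .
\]
The group $B$ is the semidirect product of $A\cong\Z[1/n]$ by $\langle t\rangle$. Its elements have the unique form $a^\beta t^k$ with $\beta\in\Z[1/n]$ and $k\in\Z$, and they multiply by the rule
\[
a^\beta t^k\cdot a^{\beta'}t^{k'}=a^{\beta+n^k\beta'}t^{k+k'}.
\]
Let $\tau\colon B\to\Z$ be the homomorphism $a^\beta t^k\mapsto k$.

As $t$ and $u$ have infinite order, $\Lambda\cong\G(n,1)$ is an HNN extension of $B$, and $\G=\Lambda*_{t=y}F$. So $\G$ is the fundamental group of a graph of groups with two vertex groups $B$ and $F$ and two edges, one of which is a loop at $B$. Both edge groups may be identified with $\langle t\rangle$. It follows that $\G$ is torsion-free. Applying Proposition~\ref{Prop::MV} to $B$ and then to $\G$ gives $\cd(B)\leq 2$ and $\cd(\G)\leq2$.

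We begin with the restriction on finite quotients. The comparison of orders in its proof is in the tradition of Higman \cite{Higman51} and Baumslag \cite{Baumslag69}.

\begin{proposition}\label{Prop::Coprime}
If $\phi\colon\Lambda\to Q$ is a homomorphism to a finite group, then the order of $\phi(B)$ is coprime to $n$.
\end{proposition}

\begin{proof}
Let $p$ be a prime dividing $n$. The group $A$ is $p$-divisible, so its finite quotient $\phi(A)$ has order coprime to $p$. Hence the order of an element of $\phi(B)$ has the same $p$-adic valuation as the order of its class in the cyclic group $\phi(B)/\phi(A)$.

Let $N$ be the order of this cyclic group. The class of $\phi(t)$ has order $N$. The class of $\phi(u)$ is that of $\phi(t)^n$, and has order $N/\gcd(N,n)$. Since $\phi(t)$ and $\phi(u)$ are conjugate in $Q$, we obtain
\[
\nu_p(N)=\nu_p(N)-\nu_p(\gcd(N,n)).
\]
As $p\mid n$, this forces $p\nmid N$.
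\end{proof}

We now show that enough finite quotients remain. We approximate $\G$ by graphs of finite groups, which is the classical method of \cite{Baumslag63,BT}. The following lemma will separate the edge groups in $B$.

\begin{lemma}\label{Lem::Centraliser}
The centralisers of $t$ and $u$ in $B$ are $\langle t\rangle$ and $\langle u\rangle$, respectively.
\end{lemma}

\begin{proof}
Let $g=a^\beta t^k$. Then $g$ commutes with $t$ if and only if $n\beta=\beta$, that is, $\beta=0$. It commutes with $u$ if and only if
\[
(n^n-1)\beta=n^k-1 .
\]
This equation implies that $n^k=1$ in $\Z[1/n]/(n^n-1)\cong\Z/(n^n-1)$. The multiplicative order of $n$ in this ring is $n$, so $n\mid k$. The equation determines $\beta$ from $k$, and hence $g=u^{k/n}$.
\end{proof}

\begin{lemma}\label{Lem::Bj}
Let $\ell$ be a prime not dividing $n$. There are finite quotients $B_j=\Z/e_j\rtimes\Z/\ell^j$ of $B$, for $j\geq1$, with factors generated by the images of $a$ and $t$, such that:
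\begin{enumerate}[(a)]
\item both $t$ and $u$ have order $\ell^j$ in $B_j$;
\item each non-trivial element of $B$ survives in $B_j$ for all sufficiently large $j$;
\item if $\ell\mid n-1$, then $e_j=\ell^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=\ell^j$ and $S=1+n+\dots+n^{N-1}$. Put $e_j=\ell^j$ if $\ell\mid n-1$, and $e_j=S$ otherwise. In both cases $e_j$ divides $S$. In the first case this is because
\[
S=\prod_{i=0}^{j-1}\big(1+n^{\ell^i}+\dots+n^{(\ell-1)\ell^i}\big)
\]
and each factor is divisible by $\ell$. Thus $n^N\equiv1\pmod{e_j}$. We may therefore form $B_j$, with $t$ acting as multiplication by $n$, and reduction of exponents gives an epimorphism $B\to B_j$.

The element $t$ has order $N$ in $B_j$. Since $n$ is coprime to $N$, the image of $u$ generates $\Z/N$, so the order of $u$ is a multiple of $N$. Now
\[
u^N=a^{\beta}t^{nN},\qquad \beta=\sum_{i=0}^{N-1}n^{ni}.
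\]
Multiplication by $n$ permutes the residues modulo $N$, so $\beta\equiv S\equiv0\pmod{e_j}$. This proves (a).

For (b), an element $a^\beta t^k$ with $k\neq0$ survives once $\ell^j>|k|$. An element $a^{c/n^i}$ with $0\neq c\in\Z$ survives once $e_j>|c|$. Both $\ell^j$ and $e_j$ tend to infinity.
\end{proof}

\begin{lemma}\label{Lem::Lj}
Let $\ell$ be a prime and $1\neq g\in F$. There are finite $\ell$-group quotients $L_j$ of $F$, for $j\geq1$, such that $g$ has order $\ell^j$ in $L_j$ and each non-trivial element of $F$ survives in $L_j$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Refining the lower exponent-$\ell$ central series of $F$ gives normal subgroups $F=K_0>K_1>\cdots$ with $[K_i:K_{i+1}]=\ell$ and trivial intersection. The order of $g$ modulo $K_i$ is unbounded, and at each step it is multiplied by $1$ or $\ell$. So it equals $\ell^j$ for some index $i(j)\geq j$. Take $L_j=F/K_{i(j)}$.
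\end{proof}

Apply Lemma~\ref{Lem::Lj} to $x$ at each prime dividing $d$ and take the image of $F$ in the product. This gives a finite quotient $D$ of $F$ in which $x$ has order exactly $d$. We take $D$ to be trivial when $d=1$. Since $y$ dies in $D$, the quotient map extends to a homomorphism $\G\to D$ which kills $B$ and $s$.

Now fix a prime $\ell\nmid n$. Let $B_j$ be given by Lemma~\ref{Lem::Bj}, let $L_j$ be given by Lemma~\ref{Lem::Lj} with $g=y$, and let $F_j$ be the image of $F$ in $L_j\times D$. The elements $t,u\in B_j$ and $y\in F_j$ all have order $\ell^j$. Therefore
\[
\G_j=\langle\, B_j,F_j,s\mid sts^{-1}=u,\ t=y\,\rangle
\]
is the fundamental group of a graph of finite groups. By \eqref{Eq::Pres} it is a quotient of $\G$.

\begin{proposition}\label{Prop::RF}
Each non-trivial element of $\G$ survives in $\G_j$ for all sufficiently large $j$. In particular, $\G$ is residually finite.
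\end{proposition}

\begin{proof}
A non-trivial element of $\G$ is represented by a reduced word in the graph of groups. If this word has length zero, then it is a non-trivial element of a vertex group, and Lemmas~\ref{Lem::Bj} and~\ref{Lem::Lj} apply. Otherwise, being reduced amounts to finitely many conditions of the forms
\[
g\in B\setminus\langle t\rangle,\qquad g\in B\setminus\langle u\rangle,\qquad g\in F\setminus\langle y\rangle .
\]
It is enough to show that each of them persists in $B_j$ or $F_j$ for large $j$, since the image of the word in $\G_j$ is then reduced.

If $g\in B\setminus\langle u\rangle$, then $[g,u]\neq1$ by Lemma~\ref{Lem::Centraliser}. This commutator survives in $B_j$ for large $j$, and then the image of $g$ is not a power of the image of $u$. The same argument applies to $t$. It also applies to $y$ when $g\in F\setminus\langle x\rangle$, because the centraliser of $y$ in $F$ is $\langle x\rangle$. There remains the case $g=x^i$ with $d\nmid i$. Here $g$ is non-trivial in $D$ while $y$ is trivial in $D$, so the condition persists for every $j$.

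The final statement follows because each $\G_j$ is residually finite.
\end{proof}

\begin{corollary}\label{Cor::Deep}
Let $p$ be a prime not dividing $n$, and let $j\geq1$. There is a finite-index normal subgroup $\Delta_j$ of $\G$ with $\tau(B\cap\Delta_j)\subseteq p^j\Z$.
\end{corollary}

\begin{proof}
Take $\ell=p$. Choose a finite quotient of $\G_j$ in which $B_j$ embeds, and let $\Delta_j$ be the kernel of the resulting map from $\G$. Then $B\cap\Delta_j$ is the kernel of $B\to B_j$.
\end{proof}

\begin{corollary}\label{Cor::Torsion}
Let $p$ be a prime dividing $n$. The Sylow $p$-subgroup of the closure of $\langle x\rangle$ in $\Gh$ is cyclic of order $p^{\nu_p(d)}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{Prop::Coprime}, the element $x^d=t$ has order coprime to $p$ in every finite quotient of $\G$. So the $p$-part of the order of $x$ in such a quotient is at most $p^{\nu_p(d)}$. This bound is attained in $D$.
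\end{proof}

At primes dividing $n-1$, the quotients $\G_j$ yield more.

\begin{proposition}\label{Prop::Resl}
If $\ell$ is a prime dividing $n-1$, then the kernel of $\G\to D$ is residually-$\ell$.
\end{proposition}

\begin{proof}
Let $R=\Z/\ell^j$. By Lemma~\ref{Lem::Bj}(c), we may identify the set $B_j$ with $R\times R$ by $t^ia^z\leftrightarrow(i,z)$. The permutations
\[
(i,z)\longmapsto(\alpha i+\gamma,\ z+f(i)),\qquad \alpha\in1+\ell R,\quad \gamma\in R,\quad f\colon R\to R \text{ any function},
\]
form a group $W$ whose order is a power of $\ell$. Left multiplication by $t$ and by $a$ is given by $(i,z)\mapsto(i+1,z)$ and $(i,z)\mapsto(i,z+n^{-i})$, respectively. So the left regular action embeds $B_j$ in $W$.

Define $\sigma(t^ia^z)=u^ia^z$, which makes sense because $u$ has order $\ell^j$. We have $u^i=t^{ni}a^{f(i)}$ for some function $f$, and $n\in1+\ell R$. Hence $\sigma\in W$. By construction $\sigma(tg)=u\,\sigma(g)$ for all $g\in B_j$, so $\sigma t\sigma^{-1}=u$ in $W$.

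Sending $s$ to $\sigma$ and projecting $F_j$ to $L_j$ now defines a homomorphism $\G_j\to W*_{t=y}L_j$. By Proposition~\ref{Prop::Higman}, this amalgam maps to a finite $\ell$-group $P$, injectively on both factors. The combined homomorphism $\G_j\to P\times D$ is injective on $B_j$ and on $F_j$. Its kernel $K$ is therefore a finitely generated free group.

The group $K$ is normal of $\ell$-power index in $\G_j^0=\ker(\G_j\to D)$. The terms of its lower exponent-$\ell$ central series are then also normal of $\ell$-power index in $\G_j^0$, and they intersect trivially. So $\G_j^0$ is residually-$\ell$. The kernel of $\G\to D$ maps into every $\G_j^0$, and Proposition~\ref{Prop::RF} completes the proof.
\end{proof}

\section{Cohomology in Dimension Two}\label{Sec::Coh}

We first show that $\G$ has non-trivial second cohomology at every prime. All dimensions in this section are taken over $\Fp$.

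\begin{lemma}\label{Lem::Count}
For every prime $p$ and every finite $\Fp\Lambda$-module $M$,
\[
\dim H^2(\Lambda,M)\ \geq\ \dim M^{\langle t\rangle}-\dim M^{B}.
\]
\end{lemma}

\begin{proof}
Write $\chi(H)=\sum_i(-1)^i\dim H^i(H,M)$ for a subgroup $H\leq\Lambda$ for which this sum is finite. If $H=\langle g\rangle$ is infinite cyclic, then $H^0$ and $H^1$ are the kernel and cokernel of $g-1$ on $M$, so $\chi(H)=0$. The group $B$ is an HNN extension of $\Z$ over $\Z$, and $\Lambda$ is an HNN extension of $B$ over $\Z$. Two applications of Proposition~\ref{Prop::MV} give $\chi(B)=0$ and $\chi(\Lambda)=0$. As $\cd(\Lambda)\leq2$, it follows that
\[
\dim H^2(\Lambda,M)=\dim H^1(\Lambda,M)-\dim M^\Lambda .
\]
The Mayer--Vietoris sequence of $\Lambda$ begins with
\[
0\to M^\Lambda\to M^B\to M^{\langle t\rangle}\to H^1(\Lambda,M).
\]
Hence $\dim H^1(\Lambda,M)\geq\dim M^{\langle t\rangle}-\dim M^B+\dim M^\Lambda$, and the result follows.
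\end{proof}

\begin{corollary}\label{Cor::Nonzero}
For every prime $p$ there is a finite $\Fp\G$-module $M$ such that the restriction map $H^2(\G,M)\to H^2(\Lambda,M)$ is non-zero. In particular, $\cd(\G)=2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{Prop::RF}, there is a finite quotient $\phi\colon\G\to Q$ in which $a$ and $t$ do not commute. Then $\phi(\langle t\rangle)$ is a proper subgroup of $\phi(B)$. Let $M=\Fp[Q]$. For any subgroup $H\leq\G$ we have $\dim M^H=[Q:\phi(H)]$, so $H^2(\Lambda,M)\neq0$ by Lemma~\ref{Lem::Count}. Since $H^2(\langle t\rangle,M)=0$, the Mayer--Vietoris sequence of $\G=\Lambda*_{t=y}F$ shows that restriction is surjective.
\end{proof}

When $p\nmid n$, all $p$-primary classes will be seen by $\Gh$. The next lemma deals with the vertex group $B$.

\begin{lemma}\label{Lem::Kill}
Let $p$ be a prime not dividing $n$. Let $H\leq B$ have finite index, write $\tau(H)=m\Z$, and let $H'=H\cap\tau^{-1}(pm\Z)$. Then the restriction map $H^2(H,\Fp)\to H^2(H',\Fp)$ is zero.
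\end{lemma}

\begin{proof}
The group $A_0=H\cap A=H'\cap A$ has finite index in $A$, so it is isomorphic to $\Z[1/n]$. It is a direct limit of infinite cyclic groups, and hence $H_i(A_0,\Fp)=0$ for $i\geq2$. By duality, $H^i(A_0,\Fp)=0$ for $i\geq2$. The space $V=H^1(A_0,\Fp)=\Hom(A_0,\Fp)$ is one-dimensional.

The spectral sequences of the extensions $A_0\to H\to m\Z$ and $A_0\to H'\to pm\Z$ therefore identify the map in question with the restriction
\[
H^1(m\Z,V)\longrightarrow H^1(pm\Z,V).
\]
If $m\Z$ acts non-trivially on $V$, then the source is zero. Otherwise the map is the restriction $\Hom(m\Z,V)\to\Hom(pm\Z,V)$, which is zero because $pV=0$.
\end{proof}

\begin{proposition}\label{Prop::Good}
The group $\G$ has separable cohomology at every prime $p$ not dividing $n$.
\end{proposition}

\begin{proof}
For a finite-index normal subgroup $\Delta\leq\G$, let $M_\Delta$ be the module of functions $\G/\Delta\to\Fp$. If $\Delta'\leq\Delta$, then $M_\Delta$ is a submodule of $M_{\Delta'}$. For any subgroup $H\leq\G$, Shapiro's lemma identifies $H^i(H,M_\Delta)$ with a direct sum of copies of $H^i(H\cap\Delta,\Fp)$, one for each $H$-orbit on $\G/\Delta$. For a suitable choice of base points in the orbits, the map $H^i(H,M_\Delta)\to H^i(H,M_{\Delta'})$ has as its non-zero components the restrictions
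\begin{equation}\label{Eq::Res}
H^i(H\cap\Delta,\Fp)\longrightarrow H^i(H\cap\Delta',\Fp).
\end{equation}

Given $\Delta$, put $\Delta'=\Delta\cap\Delta_j$, with $\Delta_j$ as in Corollary~\ref{Cor::Deep}. For large $j$ we have
\[
\tau(\langle t\rangle\cap\Delta')\subseteq p\cdot\tau(\langle t\rangle\cap\Delta)\qquad\text{and}\qquad\tau(B\cap\Delta')\subseteq p\cdot\tau(B\cap\Delta).
\]
The first inclusion shows that \eqref{Eq::Res} is zero for $H=\langle t\rangle$ and $i=1$. By Lemma~\ref{Lem::Kill}, the second shows that it is zero for $H=B$ and $i=2$. Hence
\[
\varinjlim H^1(\langle t\rangle,M_\Delta)=0\qquad\text{and}\qquad\varinjlim H^2(B,M_\Delta)=0 .
\]
Since $F$ is free, Proposition~\ref{Prop::MV} gives exact sequences
\[
H^1(\langle t\rangle,M_\Delta)^{2}\longrightarrow H^2(\G,M_\Delta)\longrightarrow H^2(B,M_\Delta),
\]
natural in $\Delta$. Passing to the direct limit, we find
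\[
\varinjlim H^2(\Delta,\Fp)=\varinjlim H^2(\G,M_\Delta)=0 .
\]
Lemma~\ref{Lem::Serre}(b) now applies.
\end{proof}

\section{The Two-Generator Case}\label{Sec::Two}

In this section $\G=\G(n,d)$, so that $F=\langle x\rangle$. At a prime which divides $n$ but not $d$, none of the classes found in Corollary~\ref{Cor::Nonzero} comes from the completion.

\begin{proposition}\label{Prop::Vanish}
If the prime $p$ divides $n$ but not $d$, then $\cd_p(\Gh)=1$.
\end{proposition}

\begin{proof}
The exponent sum in $s$ maps $\G$ onto $\Z$, so $H^1(\Gh,\Fp)\neq0$. It remains to show that $H^2(\Gh,M)=0$ for every finite $p$-primary module $M$.

Let $\xi\in H^2(\Gh,M)$. Then $\xi$ is inflated from a finite quotient $\phi\colon\G\to Q$ through which the action on $M$ factors. The elements $\phi(t)$ and $\phi(u)$ are conjugate in $Q$, so they have the same order. Thus
\[
G=\big\langle\, \phi(B),\ \phi(F),\ s\ \big|\ s\phi(t)s^{-1}=\phi(u),\ \phi(t)=\phi(x)^d\,\big\rangle
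\]
is the fundamental group of a graph of finite groups with vertex groups $\phi(B)$ and $\phi(F)$, and $\phi$ factors as $\G\to G\to Q$.

By Proposition~\ref{Prop::Coprime}, the order of $\phi(B)$ is coprime to $p$. So is the order of $\phi(F)$, since it divides $d$ times the order of $\phi(t)$. All vertex and edge groups of $G$ therefore have trivial cohomology with coefficients in $M$ in positive dimensions. Proposition~\ref{Prop::MV} gives $H^2(G,M)=0$.

It follows that the inflation $H^2(Q,M)\to H^2(\G,M)$ is zero, and so $\iota^*\xi=0$. By Lemma~\ref{Lem::Serre}(a), $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::A}]
We saw at the start of Section~\ref{Sec::Quot} that $\G$ is torsion-free. It is residually finite by Proposition~\ref{Prop::RF}, and $\cd(\G)=2$ by Corollary~\ref{Cor::Nonzero}. Let $p$ be a prime. By the same corollary, there is a finite $p$-primary module $M$ with $H^2(\G,M)\neq0$.

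In case (1), $\G$ has separable cohomology at $p$ by Proposition~\ref{Prop::Good}. Hence $H^2(\Gh,M)\neq0$, and $H^3(\Gh,-)$ vanishes on finite $p$-primary modules. So $\cd_p(\Gh)=2$.

In case (2), Proposition~\ref{Prop::Vanish} gives $\cd_p(\Gh)=1$. Thus $H^2(\Gh,M)=0$, and $\iota^*$ is not surjective.

In case (3), Corollary~\ref{Cor::Torsion} provides a cyclic subgroup $C\leq\Gh$ of order $p^{\nu_p(d)}>1$. The homomorphism $\Gh\to\Z/p^{\nu_p(d)}$ given by $x\mapsto1$ and $s\mapsto0$ restricts to an isomorphism on $C$, so $C$ is a retract of $\Gh$. It follows that $H^i(\Gh,\Fp)\neq0$ for all $i$, whereas $H^i(\G,\Fp)=0$ for $i\geq3$.
\end{proof}

The last paragraph also justifies Example~\ref{Ex::Torsion}. In case (2), the failure of separability can be stated purely in terms of abstract groups, using the standard link between second cohomology and residual finiteness of extensions (see \cite[Section I.2.6]{SerreGC} and \cite{Lorensen}).

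\begin{corollary}\label{Cor::Ext}
Let $p$ be a prime dividing $n$ but not $d$, and let $\Delta$ be a finite-index subgroup of $\G(n,d)$. An extension $1\to M\to E\to\Delta\to1$ with finite abelian $p$-group kernel $M$ is residually finite if and only if it splits.
\end{corollary}

\begin{proof}
If the extension splits, then $E$ has a residually finite subgroup of finite index. Conversely, suppose that $E$ is residually finite, and choose a finite-index normal subgroup $K\leq E$ with $K\cap M=1$. Then $E$ is pulled back from the extension $M\to E/K\to E/KM$, so its class lies in the image of $H^2(\widehat\Delta,M)$. This group is zero, because $\widehat\Delta$ is open in $\Gh$ and $\cd_p(\Gh)=1$.
\end{proof}

We can now verify Example~\ref{Ex::Small}. The formulae
\[
a\colon z\mapsto z+1,\qquad t\colon z\mapsto2z,\qquad s\colon z\mapsto z^5+2
\]
define permutations of $\mathbb{F}_7$. They satisfy $tat^{-1}=a^2$, and also $sts^{-1}=at^2$, since $s(2z)=4s(z)+1$. So they define an action of $\Lambda=\G(2,1)$. The subgroup $B$ is transitive, while $\langle t\rangle$ has three orbits. Let $\Delta$ be a point stabiliser, which has index $7$, and let $M$ be the permutation module over $\mathbb{F}_2$. Shapiro's lemma and Lemma~\ref{Lem::Count} give
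\[
\dim H^2(\Delta,\mathbb{F}_2)=\dim H^2(\Lambda,M)\geq3-1=2 .
\]
On the other hand, $H^2(\widehat\Delta,\mathbb{F}_2)=0$ by Proposition~\ref{Prop::Vanish}. By Corollary~\ref{Cor::Ext}, each non-zero class in $H^2(\Delta,\mathbb{F}_2)$ defines a central extension which is not residually finite.

\section{The General Case}\label{Sec::Gen}

We return to an arbitrary word $y$. Separability fails for $\G(n,y)$ because it already fails for the subgroup $\Lambda$.

\begin{lemma}\label{Lem::Inherit}
Let $\G=\G(n,y)$, and let $p$ be a prime dividing $n$. There is a finite $\Fp\G$-module $M$ for which $\iota^*\colon H^2(\Gh,M)\to H^2(\G,M)$ is not surjective.
\end{lemma}

\begin{proof}
Take $M$ as in Corollary~\ref{Cor::Nonzero}. The inclusion $\Lambda\to\G$ induces a continuous homomorphism $\Lh\to\Gh$, so the composition
\[
H^2(\Gh,M)\xrightarrow{\ \iota^*\ }H^2(\G,M)\longrightarrow H^2(\Lambda,M)
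\]
factors through $H^2(\Lh,M)$. This group is zero by Proposition~\ref{Prop::Vanish} applied to $\Lambda\cong\G(n,1)$. The second map in the composition is non-zero, so the first is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::B}]
The group $\G$ is torsion-free by the decomposition \eqref{Eq::Pres}, and residually finite by Proposition~\ref{Prop::RF}. Part (1) combines Proposition~\ref{Prop::Good} with Lemma~\ref{Lem::Inherit}. Part (2) follows from Corollary~\ref{Cor::Torsion}. Part (3) follows from Proposition~\ref{Prop::Resl}, since $D$ is finite and is trivial when $d=1$.
\end{proof}

\begin{corollary}\label{Cor::Prescribed}
Let $S_1$, $S_\infty$ and $T$ be pairwise disjoint finite sets of primes, with $S=S_1\cup S_\infty$ non-empty. There is a torsion-free residually finite one-relator group $\G$ on two generators such that:
\begin{enumerate}
\item $\G$ has separable cohomology at $p$ if and only if $p\notin S$;
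\item $\cd_p(\Gh)$ equals $1$ for $p\in S_1$, equals $\infty$ for $p\in S_\infty$, and equals $2$ otherwise;
\item for every $\ell\in T$, the group $\G$ is virtually residually-$\ell$, and it is residually-$\ell$ if $S_\infty$ is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
Put
\[
k=\prod_{\ell\in T}(\ell-1),\qquad n=\prod_{p\in S}p^{k},\qquad d=\prod_{p\in S_\infty}p .
\]
By Fermat's little theorem, every $\ell\in T$ divides $n-1$. Now apply Theorems~\ref{Thm::A} and~\ref{Thm::B} to $\G(n,d)$.
\end{proof}

\end{document}
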